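\documentclass[a4paper,11pt]{article}

\usepackage{fullpage}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{A Short Proof of the Characterization of\\ Consistent Digital Line Segments in $\mathbb{Z}^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study consistent digital line segment systems (CDSes), in which every two points of $\mathbb{Z}^2$ are joined by a grid path and the paths obey axioms modeled on Euclidean segments. Chowdhury and Gibson~\cite{CG15} showed that the CDSes are exactly the systems obtained by giving each point a total order so that no two orders have a ``bad pair''. Their proof builds on the characterization of digital rays by Christ et al.~\cite{CPS12}. In this paper, we give a short proof that uses no earlier result. It applies one lemma to the system and to its reflection through the origin, and that lemma needs only a comparison of set sizes and an insertion into a sorted list. The proof also establishes the prolongation of a segment past its lower endpoint, a step that the original argument leaves out.
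\end{abstract}

\section{Introduction}
\label{sec:intro}
The subject of this paper is the axiomatic approach to digital line segments of Chun et al.~\cite{CKNT09} and Christ et al.~\cite{CPS12}. Two points of $\mathbb{Z}^2$ are adjacent in the grid graph when they are at distance one. A system of segments assigns a segment $R_p(q)$ to each pair of points $p=(p^x,p^y)$ and $q=(q^x,q^y)$. It is a \textit{consistent digital line segment system} (CDS) if the following hold for all $p$ and $q$.

\begin{description}
\item[(S1)] \textit{Grid path property:} $R_p(q)$ is a path in the grid graph with ends $p$ and $q$.
\item[(S2)] \textit{Symmetry property:} $R_p(q)=R_q(p)$.
\item[(S3)] \textit{Subsegment property:} $R_r(s)\subseteq R_p(q)$ whenever $r$ and $s$ lie on $R_p(q)$.
\item[(S4)] \textit{Prolongation property:} $R_p(q)\subseteq R_p(r)$ for some $r$ not on $R_p(q)$.
\item[(S5)] \textit{Monotonicity property:} If a row or a column contains $p$ and $q$, it contains $R_p(q)$.
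\end{description}

As in the arguments of \cite{CG15,CPS12}, a segment is treated as a path, and one segment is contained in another when it is a subpath of it.

\textbf{Previous Works.}
Christ et al.~\cite{CPS12} showed how a total order on the integers generates the segments from a point into one of its quadrants. They proved that using one order everywhere gives a CDS, and that in any CDS the segments at each point come from orders, which may vary with the point. Chiu et al.~\cite{CKST20} trace this correspondence between rays and orders back to Luby~\cite{Luby88}, who also proved that his \textit{smooth} systems are consistent. Chowdhury and Gibson~\cite{CG15} determined which orders can be used together, and this is the theorem we reprove. They later gave a different characterization and an algorithm for extending partial systems~\cite{CG16}.

The only proof of the theorem that we know is that of \cite{CG15}, together with the part of \cite{CPS12} on which it rests. There an order is recovered from the rays by defining a relation, proving a pigeonhole lemma, and checking asymmetry, transitivity and totality. Necessity is then derived from the priorities that first quadrant orders impose on third quadrant orders. Sufficiency is derived by examining two paths that separate and meet again, and prolongation requires a further argument.

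\textbf{Our Contributions.}
We replace all of these steps by Lemma~\ref{lem:main}. For the segments leaving one point, it says that three conditions are equivalent: they are generated by an order, no two of them \textit{conflict}, and they can be shortened and prolonged. The theorem is this lemma read once at the lower endpoints and once at the upper endpoints. The order is built by insertion, so there are no order axioms to verify. Properties (S3) and (S4) both follow from the fact that nested sets can be compared by their sizes. This includes prolongation past the lower endpoint, which is described as automatic in \cite[Lemma~3.3]{CG15} but does depend on the absence of bad pairs (Section~\ref{sec:context}).

The individual ingredients have precedents. The equivalence of (i) and (iii) in Lemma~\ref{lem:main} is the known correspondence between rays and orders. The absence of conflicts is Luby's smoothness, and it is also the asymmetry step in \cite{CPS12}. The threshold in our insertion step is the unique split point that Chun et al.~\cite{CKNT09} found on each antidiagonal, and the insertion reverses the prolongation argument of \cite{CPS12}. Our contribution is to arrange these ideas in one short cycle of implications that yields the whole theorem. We know \cite{Luby88} and \cite{CG16} only through the accounts in \cite{CK17,CKST20,CG15}.

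\textbf{Motivation and Related Works.}
Consistent segments make it possible to define convex and star-shaped sets of pixels, which is useful in image segmentation~\cite{CKNT09}. The best possible Hausdorff distance between the segments of a CDS and their Euclidean counterparts is logarithmic in the length~\cite{CKNT09,CPS12}. More recent work treats higher dimensions~\cite{CK17,CKST20} and rays that need not satisfy (S4)~\cite{GZ22}.

\section{Preliminaries}
\label{sec:prelim}
Let $e_1=(1,0)$ and $e_2=(0,1)$. We write $|p|=p^x+p^y$, and $p\le q$ if $p^x\le q^x$ and $p^y\le q^y$. As in \cite{CG15}, we work with systems of \textit{nonnegative slope}, in which $R_p(q)$ is defined when $p\le q$ or $q\le p$. The other slopes are covered at the end of Section~\ref{sec:proof}.

A \textit{staircase} from $p$ to $q\ge p$ is a path that moves only right and up. By (S3) and (S5), a segment of a CDS never returns to a row or column that it has left, so it is a staircase when read from its lower endpoint. A staircase makes one move from the antidiagonal $x+y=a$ for each integer $a$ in $I(p,q)=[\,|p|,|q|-1\,]$, and we call this \textit{move $a$}. A staircase $R_p(q)$ is determined by the set $H(p,q)\subseteq I(p,q)$ of its horizontal moves, which has $q^x-p^x$ elements. A total order $\prec$ on the integers $a\ge|p|$ \textit{generates} $R_p(q)$ if $H(p,q)$ consists of the $q^x-p^x$ smallest elements of $I(p,q)$ under $\prec$.

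Two staircases \textit{conflict} if, for some $a$ and $b$, the first is horizontal at move $a$ and vertical at move $b$, while the second is vertical at move $a$ and horizontal at move $b$. Thus they do not conflict exactly when their sets of horizontal moves, restricted to the moves that both make, are \textit{nested}, meaning that one contains the other.

We use two properties of the staircases $R_p(q)$, $q\ge p$, that leave a fixed point $p$.
\begin{description}
\item[(P1)] If $r$ lies on $R_p(q)$, then $R_p(r)$ is the part of $R_p(q)$ from $p$ to $r$.
\item[(P2)] Every $q\ge p$ lies on $R_p(q+e_1)$ or on $R_p(q+e_2)$.
\end{description}
Let $R^*$ be the reflection of a system $R$ through the origin, that is, $R^*_p(q)=-R_{-p}(-q)$. The reflection exchanges lower and upper endpoints. It sends move $a$ to move $-a-1$ and keeps it horizontal or vertical, so it preserves conflicts.

\begin{lemma}
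\label{lem:axioms}
A system $R$ of staircases satisfying (S2) is a CDS if and only if both $R$ and $R^*$ satisfy (P1) and (P2) at every point.
\end{lemma}

\begin{proof}
Staircases satisfy (S1) and (S5). Any subpath is obtained by shortening a path at one end and then at the other, so (S3) is equivalent to (P1) for $R$ and $R^*$. Assume (S3) and let $q\ge p$. If $q=p$, then (S4) and (P2) are both trivial. Otherwise a prolongation of $R_p(q)$ continues from $q$ to $q+e_1$ or $q+e_2$, and by (S3) it can be cut off there. Hence (S4) for $q\ge p$ is equivalent to (P2) for $R$. By reflection, (S4) for $q\le p$ is equivalent to (P2) for $R^*$.
\end{proof}

\section{A Proof of the Characterization of CDSes in $\mathbb{Z}^2$}
\label{sec:proof}
The following lemma carries the proof.

\begin{lemma}
\label{lem:main}
Fix a point $p$, and let a staircase $R_p(q)$ be given for every $q\ge p$. The following are equivalent.
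\begin{enumerate}
\item[(i)] A single total order generates all of these staircases.
\item[(ii)] No two of them conflict.
\item[(iii)] They satisfy (P1) and (P2).
\end{enumerate}
\end{lemma}

\begin{proof}
Write $H(q)$ for $H(p,q)$. The staircase to $q+e_1$ passes through $q$ exactly when its last move is horizontal, and the staircase to $q+e_2$ does so exactly when its last move is vertical. So (P2) says that, for every $q\ge p$,
\begin{equation}
\label{eq:last}
|q|\in H(q+e_2)\quad\Longrightarrow\quad |q|\in H(q+e_1).
\end{equation}

(i)$\Rightarrow$(ii). A conflict at moves $a$ and $b$ would give both $a\prec b$ and $b\prec a$.

(ii)$\Rightarrow$(iii). If $r$ lies on $R_p(q)$, then $H(r)$ and $H(q)\cap I(p,r)$ are nested and both have $r^x-p^x$ elements. They are therefore equal, which is (P1). The sets $H(q+e_2)$ and $H(q+e_1)$ are nested and the second has one more element. It therefore contains the first, which gives (\ref{eq:last}).

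(iii)$\Rightarrow$(i). Translate $p$ to the origin, and let $H_{n,k}=H((k,n-k))$ for $0\le k\le n$. We order the integers $0,1,2,\dots$ by inserting them one at a time. Suppose that $0,\dots,n-1$ have been ordered so that each $H_{n,k}$ consists of the $k$ smallest; for $n=0$ there is nothing to do. We have $n\notin H_{n+1,0}$ and $n\in H_{n+1,n+1}$, and by (\ref{eq:last}), $n\in H_{n+1,k}$ implies $n\in H_{n+1,k+1}$ for $k\le n$. So there is a $t\in\{0,\dots,n\}$ such that $n\in H_{n+1,k}$ exactly when $k>t$. Applying (P1) to the next-to-last point of each staircase gives
\[
H_{n+1,k}=\begin{cases}H_{n,k} & \text{if } k\le t,\\ H_{n,k-1}\cup\{n\} & \text{if } k>t.\end{cases}
\]
Insert $n$ directly after the $t$ smallest elements. Then each $H_{n+1,k}$ consists of the $k$ smallest of $0,\dots,n$. Insertions do not change earlier comparisons, so together they define the required order.
\end{proof}

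We now recall the condition of Chowdhury and Gibson. Let each point $p$ have a total order $\prec_p$ on the integers $a\ge|p|$. Given points $p_1,p_2$ and an integer $n$, their \textit{layout} has two rows. Row $i$ lists the integers of $[\,|p_i|,n-1\,]$ in increasing order under $\prec_{p_i}$, starting in column $p_i^x+1$. The orders $\prec_{p_1}$ and $\prec_{p_2}$ have a \textit{bad pair} $\{a,b\}$ if, for some $n$, a vertical line between two columns has $a$ on its left and $b$ on its right in one row, and $b$ on its left and $a$ on its right in the other. See Fig.~\ref{fig:layout}.

\begin{figure}[htpb]
\centering
$\begin{array}{l@{\qquad}rr|rr}
\text{column} & 0 & 1 & 2 & 3\\ \hline
p_1=(-1,0) & 1 & 0 & -1 & \\
p_2=(0,-1) & & -1 & 0 & 1
\end{array}$
\caption{The layout for $n=2$ when $p_2$ has the natural order and $p_1$ has its reverse. The vertical line corresponds to $q=(1,1)$ and shows that $\{-1,0\}$ is a bad pair.}
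\label{fig:layout}
\end{figure}

The next lemma only restates this definition in terms of segments; compare \cite[Lemmas~3.1 and~3.2]{CG15}.

\begin{lemma}
\label{lem:bad}
Suppose that $\prec_p$ generates $R_p(q)$ for all $p\le q$. Then $\prec_{p_1}$ and $\prec_{p_2}$ have a bad pair if and only if $R_{p_1}(q)$ and $R_{p_2}(q)$ conflict for some $q\ge p_1,p_2$.
\end{lemma}

\begin{proof}
Match the line after column $x$ in the layout for $n$ with the point $q=(x,n-x)$. Row $i$ occupies columns $p_i^x+1$ through $n-p_i^y$, so a line with entries of both rows on both sides has $q\ge p_1,p_2$. For any $q\ge p_1,p_2$, row $i$ lists $I(p_i,q)$, and its $q^x-p_i^x$ entries left of the line form $H(p_i,q)$. Left and right thus mean horizontal and vertical, and the two definitions coincide.
\end{proof}

We can now prove the characterization \cite[Theorem~3.4]{CG15}.

\begin{theorem}
\label{thm:main}
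A system $R$ of segments of nonnegative slope in $\mathbb{Z}^2$ is a CDS if and only if there are total orders $\prec_p$, $p\in\mathbb{Z}^2$, no two of which have a bad pair, such that for all $p\le q$ the segment $R_p(q)$ is generated by $\prec_p$ and $R_q(p)=R_p(q)$.
\end{theorem}

\begin{proof}
Each side implies that $R$ is a system of staircases satisfying (S2), so assume this. By Lemmas~\ref{lem:axioms} and~\ref{lem:main}, $R$ is a CDS if and only if $R$ satisfies (i) and $R^*$ satisfies (ii) at every point. The first condition says that generating orders $\prec_p$ exist. The second says that no two segments of $R$ with the same upper endpoint conflict, which by Lemma~\ref{lem:bad} means that no two of these orders have a bad pair.
\end{proof}

The theorem also settles systems with all slopes, as observed in \cite{CG15,CPS12}. Split a system of monotone paths into its segments of nonnegative slope and those of nonpositive slope. Horizontal and vertical segments belong to both halves and can always be prolonged along their line. Any other segment has all its subsegments and prolongations in its own half. So the whole system is a CDS if and only if both halves are, and the second half is covered by Theorem~\ref{thm:main} after the mirroring $(x,y)\mapsto(-x,y)$.

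\section{Earlier Work in the Context of Our Proof}
\label{sec:context}
Nothing in this section is needed for Theorem~\ref{thm:main}. We first return to Luby~\cite{Luby88}. Two staircases are \textit{smooth} if the difference of their $x$-coordinates is a monotone function of the antidiagonal, over the antidiagonals that meet both. This difference rises when only the first moves horizontally and falls when only the second does. So two staircases are smooth exactly when they do not conflict. Using (ii) for both $R$ and $R^*$ gives the following.

\begin{lemma}
\label{lem:smooth}
A system of staircases satisfying (S2) is a CDS if and only if every two segments with the same lower endpoint, and every two with the same upper endpoint, are smooth.
\end{lemma}

Luby's theorem that smooth systems are consistent is an immediate consequence. Lemma~\ref{lem:smooth} also shortens the verification in \cite[Section~4]{CG15} of the \textit{waterline example} of Christ et al.~\cite{CPS12}. In this system, each segment makes all of its horizontal moves in the row of its bounding box that is nearest to the $x$-axis.

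\begin{lemma}
The waterline example is a CDS.
\end{lemma}

\begin{proof}
The system equals its reflection, so it suffices to consider two segments with the same lower endpoint $p$. Let their horizontal moves be in rows $h\le h'$. These moves form intervals starting at $p^x+h$ and $p^x+h'$, which are nested if $h=h'$. If $h<h'$, then the first segment ends in row $h$, so all of its moves from $p^x+h$ on are horizontal. It is then horizontal at every common move where the second is. In neither case is there a conflict.
\end{proof}

Finally, we show that (S4) does not follow from the construction alone, even when (S3) holds. Let $W=\{(x,y): x<0,\ y\ge0\}$. Give the points outside $W$ the natural order, so that their segments go right and then up. Give the points of $W$ the reverse order, so that their segments go up and then right. The first leg of a segment never enters or leaves $W$, so (S3) holds. Now let $r\le(0,0)$ with $r\ne(0,0)$. The segment from $r$ to $(1,1)$ passes through $(1,r^y)$ if $r^y<0$ and through $(r^x,1)$ if $r^y=0$, and in both cases it misses the origin. Hence the segment from $(1,1)$ to $(0,0)$ has no prolongation. Theorem~\ref{thm:main} excludes this system because of the bad pair in Fig.~\ref{fig:layout}.

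\end{document}
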